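\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\cov}[1]{\mathrm{cov}_{#1}(\mathrm{meagre})}
\newcommand{\non}[1]{\mathrm{non}_{#1}(\mathrm{meagre})}
\newcommand{\add}[1]{\mathrm{add}_{#1}(\mathrm{meagre})}
\newcommand{\cof}[1]{\mathrm{cof}_{#1}(\mathrm{meagre})}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
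\newcommand{\bbP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfj}{\mathbf j}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{On CON($\mathrm{non}_\lambda(\mathrm{meagre})>\mathfrak d_\lambda$) at every inaccessible}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relative to a supercompact cardinal, it is consistent that there is a proper class of strongly inaccessible cardinals and that each such $\lambda$, including the first, satisfies $\gd_\lambda=\lambda^+<\non{\lambda}=2^\lambda$. In ZFC we compute the covering number and the uniformity of the meagre ideal at a non-Mahlo inaccessible $\lambda$ from $\gb_\lambda$, $\gd_\lambda$ and two guessing numbers. For such $\lambda$ it follows that $\diamondsuit_\lambda$ implies $\cov{\lambda}=\gd_\lambda$ and $\non{\lambda}=\gb_\lambda$.
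\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Cicho\'n's diagram has a natural version at a strongly inaccessible cardinal $\lambda$. Its left half is separated from its right half by adding $\lambda$-Cohen sets. It is much harder to separate the invariants of the meagre ideal from the bounding and dominating numbers, which is called the \emph{horizontal} direction. This paper asks how large $\lambda$ must be for such a separation to be possible. From now on ``inaccessible'' means strongly inaccessible.

\begin{definition}
Let $\lambda$ be inaccessible.
\begin{enumerate}
\item[(a)] For $f,g\in{}^\lambda\lambda$ we write $f\le^*g$ if $f(\alpha)\le g(\alpha)$ for all large enough $\alpha<\lambda$.
\item[(b)] $\gb_\lambda$ is the least size of a $\le^*$-unbounded subset of ${}^\lambda\lambda$, and $\gd_\lambda$ is the least size of a $\le^*$-cofinal one.
\end{enumerate}
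\end{definition}

\begin{definition}
Give ${}^\lambda2$ the topology whose basic open sets fix a proper initial segment. A set is \emph{meagre} if it is covered by $\lambda$ nowhere dense sets.
\begin{enumerate}
\item[(a)] $\cov{\lambda}$ is the least number of meagre sets with union ${}^\lambda2$.
\item[(b)] $\non{\lambda}$ is the least size of a non-meagre set.
\item[(c)] $\add{\lambda}$ and $\cof{\lambda}$ are the additivity and the cofinality of the ideal of meagre sets.
\end{enumerate}
\end{definition}

In ZFC we have $\cov{\lambda}\le\gd_\lambda$ and $\gb_\lambda\le\non{\lambda}$. Matet asked whether the first inequality is always an equality. Shelah \cite{Sh945} forced $\cov{\lambda}<\gd_\lambda$ at a supercompact $\lambda$, and asked in \cite[Problem 0.4]{Sh945} whether inaccessibility is enough. The survey \cite{vdV} records Shelah's theorem as the only known horizontal separation with $\lambda^{<\lambda}=\lambda$. In particular, the consistency of $\gb_\lambda<\non{\lambda}$ and of $\gd_\lambda<\cof{\lambda}$ at an inaccessible is left open there and in \cite{BBFM}.

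Our main result, Theorem \ref{main}, is that horizontal separation requires nothing of $\lambda$ beyond inaccessibility. Starting from a supercompact cardinal we obtain a model with a proper class of inaccessibles in which \emph{every} inaccessible $\lambda$ satisfies
\begin{equation}\tag{$\boxtimes_\lambda$}
\begin{gathered}
\add{\lambda}=\cov{\lambda}=\gb_\lambda=\gd_\lambda=\lambda^+,\\
\non{\lambda}=\cof{\lambda}=2^\lambda>\lambda^+.
\end{gathered}
\end{equation}
We can also have this at the first inaccessible with $2^\lambda$ as large as we like.

Our second result, Theorem \ref{zfc}, holds in ZFC. It says exactly what horizontal separation amounts to at a small inaccessible. If $\lambda$ is inaccessible and not Mahlo, then
\[
\cov{\lambda}=\min\{\gd_\lambda,\gn\}\quad\text{and}\quad\non{\lambda}=\max\{\gb_\lambda,\gm\},
\]
where $\gm$ and $\gn$ measure how badly diamond fails (Definition \ref{guess}). Hence, for such $\lambda$, Matet's question has a positive answer whenever $\diamondsuit_\lambda$ holds.

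Thus the version of Shelah's problem for the dual inequality $\gb_\lambda<\non{\lambda}$ has a positive answer, even at the first inaccessible, although our construction starts from a large cardinal. For his original inequality our answer at non-Mahlo cardinals is negative, but only under a guessing hypothesis. We do not settle the following.

\begin{problem}\label{open}
Is $\cov{\lambda}<\gd_\lambda$ consistent for an inaccessible $\lambda$ which is not Mahlo?
\end{problem}

The forcing is a form of Radin forcing \cite{Ra82} with interleaved collapses, in the tradition of Foreman--Woodin \cite{FW91} and Cummings \cite{Cu92}; see \cite{Gi10} for an exposition. Woodin used Radin forcing to make diamond fail at an inaccessible (see \cite{BGH,BN19,BNZ}), and Golshani \cite{Go22} added collapses to get this at the first inaccessible. These are the constructions closest to ours. Preservation of regularity by long measure sequences goes back to Mitchell \cite{Mi82}, and Lemma \ref{dom} adapts Ben-Neria's description of the clubs in a Radin extension \cite{BN19}. What we add to this theory is the computation of the meagre invariants. The proofs for our version of the forcing are short, so we give them in full. Section 2 uses a device of Bartoszy\'nski \cite{Bar87} and a recursion in the spirit of Todor\v cevi\'c's walks \cite{To87}.

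In a forcing notion, $p\le q$ means that $q$ is the stronger condition. We write $\beth_2(\gamma)=2^{2^\gamma}$. If $U$ is an ultrafilter, ``for $U$-most $x$'' means that the set of such $x$ is in $U$. A successor ordinal has cofinality $1$.

\section{Preliminaries}

In this section and the next, $\lambda$ is inaccessible. For $f,g\in{}^\lambda\lambda$ we say that $g$ \emph{matches} $f$ if $f(\alpha)=g(\alpha)$ for $\lambda$ many $\alpha$.

\begin{fact}[\cite{La92,BHZ}; see also \cite{BBFM,Br22}]\label{char}\
\begin{enumerate}
\item[(a)] $\cov{\lambda}$ is the least size of a set $F\subseteq{}^\lambda\lambda$ such that no single $g$ matches all members of $F$.
\item[(b)] $\non{\lambda}$ is the least size of a set $G\subseteq{}^\lambda\lambda$ such that every $f\in{}^\lambda\lambda$ is matched by a member of $G$.
\item[(c)] $\lambda^+\le\cov{\lambda}\le\gd_\lambda$ and $\lambda^+\le\gb_\lambda\le\non{\lambda}$.
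\item[(d)] $\add{\lambda}$ is the minimum of $\gb_\lambda$ and $\cov{\lambda}$, and $\cof{\lambda}$ is the maximum of $\gd_\lambda$ and $\non{\lambda}$.
\end{enumerate}
\end{fact}

\begin{observation}\label{clubs}\
\begin{enumerate}
\item[(1)] Given fewer than $\gd_\lambda$ unbounded sets $X\subseteq\lambda$, there is a club $E$ such that $X\setminus E$ is unbounded for each of them.
\item[(2)] There is a family of at most $\gb_\lambda$ clubs such that for every unbounded $X\subseteq\lambda$, the set $X\setminus E$ is unbounded for some $E$ in the family.
\end{enumerate}
\end{observation}

\begin{proof}
Let $h_X(\alpha)=\min(X\setminus(\alpha+1))$, and let $E_h$ be the club of ordinals closed under $h\in{}^\lambda\lambda$. If $X\setminus E_h$ is bounded then $h\le^*h_X$. For (1), choose $h$ which is not $\le^*$ any of the given $h_X$. For (2), let $h$ range over an unbounded family.
\end{proof}

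A \emph{slalom} is a function $\varphi$ on $\lambda$ with $\varphi(\varepsilon)\subseteq\lambda$ and $|\varphi(\varepsilon)|\le|\varepsilon|+\aleph_0$.

\begin{claim}\label{slalom}
There are maps $f\mapsto\hat f$ and $\varphi\mapsto g_\varphi$, from ${}^\lambda\lambda$ and from the set of slaloms into ${}^\lambda\lambda$, such that $g_\varphi$ matches $f$ whenever $\hat f(\varepsilon)\in\varphi(\varepsilon)$ for unboundedly many $\varepsilon$.
\end{claim}

\begin{proof}
Partition $\lambda$ into sets $I_\varepsilon$ of size $|\varepsilon|+\aleph_0$ for $\varepsilon<\lambda$, and fix bijections $\pi_\varepsilon:\lambda\to{}^{I_\varepsilon}\lambda$. Put $\hat f(\varepsilon)=\pi_\varepsilon^{-1}(f\rest I_\varepsilon)$. List $\varphi(\varepsilon)\cup\{0\}$ as $\langle\alpha_\xi:\xi\in I_\varepsilon\rangle$, with repetitions allowed, and let $g_\varphi(\xi)=\pi_\varepsilon(\alpha_\xi)(\xi)$. If $\hat f(\varepsilon)=\alpha_\xi$ with $\xi\in I_\varepsilon$, then $g_\varphi(\xi)=f(\xi)$.
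\end{proof}

\begin{definition}\label{guess}
Let $S\subseteq\lambda$ be an unbounded set of uncountable strong limit cardinals.
\begin{enumerate}
\item[(a)] An \emph{$S$-guess} is a sequence $\bar g=\langle g_\delta:\delta\in S\rangle$ with $g_\delta\in{}^\delta\lambda$.
\item[(b)] Let $X(\bar g,f)=\{\delta\in S:f\rest\delta=g_\delta\}$. We say that $\bar g$ \emph{catches} $f\in{}^\lambda\lambda$ if this set is unbounded in $\lambda$.
\item[(c)] $\gm(S)$ is the least number of $S$-guesses needed to catch all of ${}^\lambda\lambda$.
\item[(d)] $\gn(S)$ is the least size of a set $F\subseteq{}^\lambda\lambda$ such that no single $S$-guess catches all members of $F$. If there is no such $F$, then $\gn(S)=\infty$.
\end{enumerate}
\end{definition}

\begin{observation}\label{easy}
For $S$ as above:
\begin{enumerate}
\item[(1)] $\gm(S)\le\non{\lambda}$ and $\cov{\lambda}\le\gn(S)$.
\item[(2)] If $\diamondsuit(S)$ holds then $\gm(S)=1$ and $\gn(S)=\infty$.
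\end{enumerate}
\end{observation}

\begin{proof}
Identify $S$, and each ${}^\delta\lambda$, with $\lambda$. Then $\bar g$ catches $f$ exactly when it matches $\langle f\rest\delta:\delta\in S\rangle$. So (1) follows from Fact \ref{char}. Part (2) is immediate from the version of diamond for functions.
\end{proof}

\section{Small inaccessibles in ZFC}

\begin{theorem}\label{zfc}
Assume that:
\begin{enumerate}
\item[(a)] $S\subseteq\lambda$ is an unbounded set of uncountable strong limit cardinals,
\item[(b)] $S\cap\gamma$ is non-stationary in $\gamma$ for every inaccessible $\gamma<\lambda$.
\end{enumerate}
Then
\[
\cov{\lambda}=\min\{\gd_\lambda,\gn(S)\}\quad\text{and}\quad\non{\lambda}=\max\{\gb_\lambda,\gm(S)\}.
\]
\end{theorem}

\begin{proof}
In each equation one inequality is given by Fact \ref{char}(c) and Observation \ref{easy}(1). For the other we use the functions $g_{\bar g,E}$ of Lemma \ref{glue} below.

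Let $F\subseteq{}^\lambda\lambda$ have size less than $\min\{\gd_\lambda,\gn(S)\}$. Choose $\bar g$ which catches $\hat f$ for all $f\in F$. By Observation \ref{clubs}(1), there is a club $E$ such that $X(\bar g,\hat f)\setminus E$ is unbounded for all $f\in F$. Then $g_{\bar g,E}$ matches all members of $F$. By Fact \ref{char}(a), the first equation follows.

Next let $\bar g$ range over a family witnessing $\gm(S)$, and let $E$ range over the family of Observation \ref{clubs}(2). Every $f$ is matched by one of the resulting functions $g_{\bar g,E}$. By Fact \ref{char}(b), the second equation follows.
\end{proof}

The set $S$ may reflect at singular cardinals, so in general we cannot give its members below some $\beta<\lambda$ pairwise disjoint end segments. The next lemma shows that the overlaps can be kept small.

\begin{lemma}\label{overlap}
Let $S$ be as in Theorem \ref{zfc}. For every $\beta<\lambda$ there is a regressive function $e_\beta$ on $S\cap(\beta+1)$ such that for every $\varepsilon$ the set
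\[
D_\beta(\varepsilon)=\{\delta\in S: e_\beta(\delta)\le\varepsilon<\delta\le\beta\}
\]
has size at most $|\varepsilon|+\aleph_0$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. Let $e_0=\emptyset$ and $e_{\beta+1}=e_\beta$. For a limit ordinal $\beta$:
\begin{enumerate}
\item[$(*)$] there is an increasing continuous sequence $\langle\beta_i:i<\sigma\rangle$ cofinal in $\beta$, with $\beta_0=0$, such that either $\sigma\le\beta_1$ or $\beta_i\notin S$ for all limit $i$.
\end{enumerate}
[Why? If $\cf(\beta)<\beta$, arrange the first alternative with $\sigma=\cf(\beta)$. If $\beta$ is inaccessible, assumption (b) gives the second. If $\beta$ is regular and not inaccessible, then $S\cap\beta$ is bounded in $\beta$ by (a), and again we get the second.]

For $\delta\in S\cap(\beta_i,\beta_{i+1}]$ let $e_\beta(\delta)=\max\{\beta_i,e_{\beta_{i+1}}(\delta)\}$. Any remaining $\delta\in S\cap(\beta+1)$ is $\beta$ or is some $\beta_j$ with $j$ limit; for these let $e_\beta(\delta)=\beta_1$. This function is regressive.

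Suppose that $\beta_i\le\varepsilon<\beta_{i+1}$ and $\delta\in D_\beta(\varepsilon)$. Then $\delta\in D_{\beta_{i+1}}(\varepsilon)$, or $\delta=\beta$, or $\delta=\beta_j$ for a limit $j$. If the last possibility occurs at all, then $\sigma\le\beta_1\le\varepsilon$ by $(*)$. So $|D_\beta(\varepsilon)|\le|\varepsilon|+\aleph_0$. For $\varepsilon\ge\beta$ the set is empty.
\end{proof}

\begin{lemma}\label{glue}
Let $S$ be as in Theorem \ref{zfc}. For every $S$-guess $\bar g$ and every club $E\subseteq\lambda$ there is $g_{\bar g,E}\in{}^\lambda\lambda$ which matches every $f$ such that $X(\bar g,\hat f)\setminus E$ is unbounded.
\end{lemma}

\begin{proof}
Let $\beta(\varepsilon)=\min(E\setminus(\varepsilon+1))$ and
\[
\varphi(\varepsilon)=\{g_\delta(\varepsilon):\delta\in D_{\beta(\varepsilon)}(\varepsilon)\}.
\]
By Lemma \ref{overlap}, $\varphi$ is a slalom. Put $g_{\bar g,E}=g_\varphi$.

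Let $\delta\in X(\bar g,\hat f)\setminus E$ and $\beta=\min(E\setminus\delta)$. As $E$ is closed, $E\cap\delta$ is bounded in $\delta$. Hence all large enough $\varepsilon<\delta$ satisfy $\beta(\varepsilon)=\beta$ and $e_\beta(\delta)\le\varepsilon$. For these $\varepsilon$ we have $\hat f(\varepsilon)=g_\delta(\varepsilon)\in\varphi(\varepsilon)$. If there are unboundedly many such $\delta$, Claim \ref{slalom} applies.
\end{proof}

\begin{conclusion}\label{nonMahlo}\
\begin{enumerate}
\item[(1)] If $\lambda$ is not Mahlo, there is a club $S\subseteq\lambda$ of singular strong limit cardinals, and the equations of Theorem \ref{zfc} hold for every such $S$.
\item[(2)] If $\lambda$ is not Mahlo and $\diamondsuit_\lambda$ holds, then
\begin{align*}
\add{\lambda}&=\gb_\lambda=\non{\lambda},\\
\cov{\lambda}&=\gd_\lambda=\cof{\lambda}.
\end{align*}
\item[(3)] The same equalities hold for any inaccessible $\lambda$, if $\diamondsuit(T)$ holds for some stationary $T\subseteq\lambda$ which reflects at no inaccessible below $\lambda$.
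\end{enumerate}
\end{conclusion}

\begin{proof}
In (1), $S$ is closed and contains no inaccessible, so it is bounded below each inaccessible $\gamma<\lambda$. For (3), let $S$ be the set of uncountable strong limit cardinals in $T$, and use Theorem \ref{zfc}, Observation \ref{easy}(2) and Fact \ref{char}(d). Part (2) is the case where $T$ is the club of part (1).
\end{proof}

\section{The forcing}

\begin{theorem}\label{main}
Assume that:
\begin{enumerate}
\item[(a)] $\lambda$ is $2^\lambda$-supercompact,
\item[(b)] $2^\lambda=\mu>\lambda^+$.
\end{enumerate}
Then each of the following holds in some $\lambda^+$-c.c.\ forcing extension in which $\lambda$ is inaccessible and $2^\lambda=\mu$:
\begin{enumerate}
\item[(1)] $\lambda$ is the first inaccessible, and $\boxtimes_\lambda$ holds.
\item[(2)] $\lambda$ is a limit of inaccessibles, and $\boxtimes_\delta$ holds for every inaccessible $\delta\le\lambda$.
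\end{enumerate}
\end{theorem}

By Laver's indestructibility theorem \cite{Lv78}, the assumptions can be forced at any supercompact $\lambda$, with $\mu$ arbitrarily large. In case (2), the $V_\lambda$ of the extension is a model of ZFC with a proper class of inaccessibles, all of which satisfy $\boxtimes$.

\begin{proof}
We use the points $u_\tau$ of Lemma \ref{exist}, the forcing of Definition \ref{forcing}, and Conclusion \ref{summary}.

For (1), force with $\bbP(\omega,u_{\lambda^+})$ above the condition $(\langle\emptyset\rangle,B)$, where $B$ is the set of pairs $(v,r)$ with $\ell(v)<\kappa(v)^+$. This set is in $U_\tau$ for all $\tau<\lambda^+$. Every generic point $v$ then has $\cf(\ell(v))\le\kappa(v)$, so no inaccessible below $\lambda$ survives.

For (2), force with $\bbP(\omega,u_{\lambda^++\lambda^+})$. The ultrafilter $U_{\lambda^+}$ concentrates on pairs $(v,r)$ with $\ell(v)=\kappa(v)^+$. By Claim \ref{generic}(2), there are generic points of this kind cofinally in $\lambda$.
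\end{proof}

\begin{definition}
For an infinite cardinal $\gamma$ let $\rho(\gamma)=\beth_2(\gamma)^+$. For an inaccessible $\delta>\gamma$ let $\bbC(\gamma,\delta)$ be the Levy collapse $\mathrm{Col}(\rho(\gamma),{<}\delta)$, ordered by inclusion.
\end{definition}

Thus $\bbC(\gamma,\delta)\subseteq V_\delta$, and an intersection of $\beth_2(\gamma)$ dense open subsets of it is dense.

\begin{definition}\label{point}
By recursion on inaccessible $\delta$ we define the set $X_\delta$ and the \emph{points} at $\delta$.

(1) $X_\delta$ is the set of pairs $x=(v,r)$ such that $v$ is a point at some $\gamma<\delta$ and $r\in\bbC(\gamma,\delta)$. We write $\kappa(x)=\kappa(v)=\gamma$. For $b\subseteq X_\delta$ let $b\rest v=b\cap V_\gamma$. The \emph{diagonal intersection} of $\langle B_a:a\in V_\delta\rangle$ is
\[
\{x\in X_\delta: x\in B_a\text{ for all }a\in V_{\kappa(x)}\}.
\]
When $B_a$ has not been specified, it is $X_\delta$.

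(2) A point at $\delta$ is a pair $u=(\delta,\langle U_\tau:\tau<\ell\rangle)$ satisfying (a)--(e) below. We write $\ell(u)=\ell$, $U^u_\tau=U_\tau$, $F_{<\tau}=\bigcap_{\sigma<\tau}U_\sigma$ and $F_u=F_{<\ell}$. Here $F_{<0}$ is the full power set of $X_\delta$.
\begin{enumerate}
\item[(a)] $\ell<\delta^{++}\le2^\delta$.
\item[(b)] Each $U_\tau$ is a $\delta$-complete ultrafilter on $X_\delta$, is closed under diagonal intersections, and contains $\{x:\kappa(x)>\alpha\}$ for all $\alpha<\delta$.
\item[(c)] For $\tau<\ell$ and $b\subseteq X_\delta$: \ $b\in F_{<\tau}$ iff $b\rest v\in F_v$ for $U_\tau$-most $(v,r)$.
\item[(d)] For each $\tau<\ell$ there is a set $A_\tau$ of points such that $\{(v,r):v\in A_\tau\}$ belongs to $U_\tau$, but to no $U_\sigma$ with $\sigma<\tau$.
\item[(e)] If $I_\gamma\subseteq\bbC(\gamma,\delta)$ is dense open for each inaccessible $\gamma<\delta$, then $\{(v,r):r\in I_{\kappa(v)}\}\in F_u$.
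\end{enumerate}
\end{definition}

Note that $X_\delta\subseteq V_\delta$, and that there are at most $\beth_2(\delta)$ points at $\delta$.

\begin{observation}\label{meas}
Let $u$ be a point at $\delta$.
\begin{enumerate}
\item[(1)] If $\tau\le\ell(u)$ and $b\in F_{<\tau}$, then $b^-=\{(v,r)\in b:b\rest v\in F_v\}$ is in $F_{<\tau}$.
\item[(2)] If $b(x)\in F_v$ for $U_\tau$-most $x=(v,r)$, then there is $b\in F_{<\tau}$ such that $b(x)=b\rest v$ for $U_\tau$-most $x=(v,r)$.
\item[(3)] If $A\in U_\tau$ and $\tau<\tau'<\ell(u)$, then for $U_{\tau'}$-most $(v,r)$ there is $\sigma<\ell(v)$ with $A\rest v\in U^v_\sigma$.
\item[(4)] $\{(v,r):\ell(v)=0\}\in U_\tau$ iff $\tau=0$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), (3) and (4), apply clause (c) to $b$, to $X_\delta\setminus A$ and to $\emptyset$ respectively. For (2), let $b$ be the set of $y$ which belong to $b(x)$ for $U_\tau$-most $x$. A diagonal intersection gives $b(x)=b\rest v$ for $U_\tau$-most $x$, and then $b\in F_{<\tau}$ by clause (c).
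\end{proof}

\begin{lemma}\label{exist}
Assume (a) and (b) of Theorem \ref{main}, and let $\bfj:\bfV\to\bfM$ witness (a). There is $r^*\in\bbC(\lambda,\bfj(\lambda))^{\bfM}$ such that the recursion
\[
u_\tau=(\lambda,\langle U_\sigma:\sigma<\tau\rangle),\qquad U_\tau=\{B\subseteq X_\lambda:(u_\tau,r^*)\in\bfj(B)\}
\]
defines a point $u_\tau$ at $\lambda$ for every $\tau<\lambda^{++}$.
\end{lemma}

\begin{proof}
There are $2^\lambda$ sequences $\bar I$ as in clause (e) for $\delta=\lambda$, and $\bfM$ is closed under $2^\lambda$-sequences. So we can choose $r^*$ in all the dense open sets $\bfj(\bar I)(\lambda)$.

We argue by induction on $\tau$. By the closure of $\bfM$, we have $u_\tau\in\bfM$, and $u_\tau$ is a point in $\bfM$ iff it is one in $\bfV$. For $\sigma<\tau$ the pair $(u_\sigma,r^*)$ lies in $\bfj(X_\lambda)$ and has $\kappa$-value $\lambda$, which gives clause (b). Clause (c) holds because $\bfj(b)\cap V_\lambda=b$. Clause (e) holds by the choice of $r^*$, and (a) is clear.

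For (d), fix injections $\pi_\gamma:\gamma^{++}\to\mathcal P(\gamma)$ for those $\gamma<\lambda$ which carry points, and let $\pi=\bfj(\bar\pi)(\lambda)$. Put
\[
A_\sigma=\{v:\kappa(v)<\lambda\text{ and }\pi_{\kappa(v)}(\ell(v))=\pi(\sigma)\cap\kappa(v)\}.
\]
Then $u_{\sigma'}\in\bfj(A_\sigma)$ iff $\sigma'=\sigma$.
\end{proof}

Supercompactness will not be used again. All that follows applies to an arbitrary point, and this is why we control all inaccessibles at once.

\begin{definition}\label{forcing}
Let $u$ be a point at $\delta$, and let $\gamma<\delta$ be an infinite cardinal. We define $\bbP(\gamma,u)$.
\begin{enumerate}
\item[(A)] A \emph{stem} is a sequence $s=\langle c_0,(v_1,b_1,c_1),\dots,(v_n,b_n,c_n)\rangle$, $n\ge0$, such that:
\begin{enumerate}
\item[(a)] $v_i$ is a point at $\gamma_i$, where $\gamma=\gamma_0<\gamma_1<\dots<\gamma_n<\gamma_{n+1}=\delta$,
\item[(b)] $b_i\in F_{v_i}$ for $1\le i\le n$, and $c_i\in\bbC(\gamma_i,\gamma_{i+1})$ for $i\le n$.
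\end{enumerate}
The triples are the \emph{entries} of $s$.
\item[(B)] For stems $s,s'$ and any $B\subseteq X_\delta$, put $b_{n+1}=B$. Then $s\le_Bs'$ means:
\begin{enumerate}
\item[(a)] the first term of $s'$ includes $c_0$,
\item[(b)] for $1\le i\le n$, $s'$ has an entry $(v_i,b,c)$ with $b\subseteq b_i$ and $c\supseteq c_i$,
\item[(c)] if $(v,b,c)$ is an entry of $s'$ with $\gamma_i<\kappa(v)<\gamma_{i+1}$, then $b\subseteq b_{i+1}$, and $(v,r)\in b_{i+1}$ for some $r\subseteq c$. We call such a pair $(v,r)$ a \emph{witness} for the entry.
\end{enumerate}
\item[(C)] A condition is a pair $(s,B)$ with $s$ a stem and $B\in F_u$. It is \emph{pure} if $n=0$. We let $(s,B)\le(s',B')$ iff $s\le_Bs'$ and $B'\subseteq B$.
\end{enumerate}
An entry or a point is \emph{above} $s$ if its $\kappa$-value exceeds $\gamma_n$.
\end{definition}

The witnesses are not recorded in the conditions. This will let clause (e) of Definition \ref{point} do the work usually done by a guiding generic.

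\begin{claim}\label{basic}
For $\bbP=\bbP(\gamma,u)$ and $\delta=\kappa(u)$:
\begin{enumerate}
\item[(1)] Conditions with the same stem are compatible. So $\bbP$ is $\delta^+$-c.c.; also $|\bbP|\le2^\delta$.
\item[(2)] Let $w$ be $u$ or a point of the condition $q$, and let $A\in U^w_\sigma$. Then $q$ can be extended by one entry $(v,b,r)$ with $(v,r)\in A$, placed immediately before $w$ (at the end, if $w=u$), with $\kappa(v)$ arbitrarily large below $\kappa(w)$.
\item[(3)] Let $B^*$ be included in the diagonal intersection of sets $B_a\in F_u$. Suppose that $q\ge(s,B^*)$, and that $a\in V_{\kappa(v)}$ for every point $v$ of $q$ above $s$. Then $q$ is compatible with $(s,B_a)$. The assumption on $a$ always holds for $a=s$.
\item[(4)] Above a condition which mentions the point $w$, $\bbP$ is isomorphic to the product of $\bbP(\gamma,w)$ and $\bbP(\kappa(w),u)$, each taken above a condition.
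\end{enumerate}
\end{claim}

\begin{proof}
Part (1) holds because stems lie in $V_\delta$, and (4) is obtained by cutting conditions at $w$.

For (2), let $b$ be the set which $q$ attaches to $w$. By Observation \ref{meas}(1), $A\cap b^-\in U^w_\sigma$. Choose $(v,r)$ in this set such that the part of the stem preceding $w$ lies in $V_{\kappa(v)}$, and insert $(v,b\rest v,r)$.

For (3), the witnesses in $B^*$ for the entries of $q$ above $s$ belong to $B_a$. Remove the pairs $x$ with $a\notin V_{\kappa(x)}$ from the sets in these entries and from the second coordinate of $q$. The result is a condition extending both $q$ and $(s,B_a)$.
\end{proof}

For a generic $\bfG\subseteq\bbP(\gamma,u)$, let $\Pt(\bfG)$ be the set of points occurring in the stems of its members, the \emph{generic points}. Let $C=\{\kappa(v):v\in\Pt(\bfG)\}$.

\begin{claim}\label{generic}
Let $w\in\Pt(\bfG)\cup\{u\}$.
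\begin{enumerate}
\item[(1)] If $b\in F_w$, there is $\alpha<\kappa(w)$ such that every generic point $v$ with $\alpha<\kappa(v)<\kappa(w)$ has $(v,r)\in b$ for some $r$.
\item[(2)] If $A\in U^w_\sigma$, then cofinally in $\kappa(w)$ there are generic points $v$ with $(v,r)\in A$ for some $r$.
\item[(3)] If $\gamma<\xi<\kappa(u)$ and $\xi\notin C$, then $(C\cup\{\gamma\})\cap\xi$ has a largest member. So $C$ is closed in $\kappa(u)$.
\end{enumerate}
\end{claim}

\begin{proof}
These are density arguments. For (1), shrink the set attached to $w$ into $b$. For (2), use Claim \ref{basic}(2). For (3), if $\gamma_i<\xi<\gamma_{i+1}$, remove from $b_{i+1}$ all pairs $x$ with $\kappa(x)\le\xi$.
\end{proof}

\begin{lemma}\label{prikry}
Every pure condition of $\bbP(\gamma,u)$ has a pure extension deciding any given set of at most $\beth_2(\gamma)$ statements.
\end{lemma}

\begin{proof}
Increasing sequences of pure conditions of length less than $\rho(\gamma)$ have pure upper bounds. So it suffices to treat one statement $\psi$ and a pure condition $(\langle c\rangle,B)$. Let $\delta=\kappa(u)$, $\psi^0=\psi$ and $\psi^1=\neg\psi$.

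For a stem $s$, put $\val(s)=i$ if some condition with stem $s$ forces $\psi^i$. There is at most one such $i$. By Claim \ref{basic}(3), a diagonal intersection gives $B^1\subseteq B$ in $F_u$ such that:
\begin{enumerate}
\item[$(*)_1$] if $\val(s)=i$ then $(s,B^1)\Vdash\psi^i$.
\end{enumerate}
Next, there is $B^2\subseteq B^1$ in $F_u$ such that:
\begin{enumerate}
\item[$(*)_2$] if $(v,r)\in B^2$, $r\subseteq c'$ and $\val(s\conc(v,b,c'))$ is defined, then $\val(s\conc(v,b,r))$ is defined.
\end{enumerate}
[Why? Fix $s,v,b$. Consider those $r\in\bbC(\kappa(v),\delta)$ such that $\val(s\conc(v,b,r))$ is defined, or is undefined for all extensions of $r$. They form a dense open set. For a given value of $\kappa(v)$ there are at most $\beth_2(\kappa(v))$ triples $s,v,b$. Intersect the corresponding sets and apply Definition \ref{point}(2)(e).]

Let $A^i_s$ be the set of $(v,r)\in X_\delta$ such that $s\in V_{\kappa(v)}$ and $\val(s\conc(v,b,r))=i$ for some $b\in F_v$. The main step is:
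\begin{enumerate}
\item[$(*)_3$] if $A^i_s\in U_\tau$ for some $\tau$, then $\val(s)=i$.
\end{enumerate}
[Why? By Observation \ref{meas}(2) there are $b\in F_{<\tau}$ and $A\in U_\tau$ such that for all $(v,r)\in A$ we have $b\rest v\in F_v$ and
\[
p_{v,r}:=(s\conc(v,b\rest v,r),B^1)\Vdash\psi^i.
\]
Let $A^+$ be the set of $(w,r)$ such that $A\rest w\in U^w_\sigma$ for some $\sigma<\ell(w)$. By Observation \ref{meas}(1),(3), the set $B'=B^1\cap(b^-\cup A\cup A^+)$ is in $F_u$. It suffices to show that each $q\ge(s,B')$ is compatible with some $p_{v,r}$.

Let $x_1,\dots,x_m\in B'$ be witnesses for the entries of $q$ above $s$, in increasing order. Let $k$ be least with $x_k\notin b^-$, and $k=m+1$ if there is none. If $k=m+1$, or if $x_k\notin A$ and hence $x_k\in A^+$, use Claim \ref{basic}(2) to insert an entry with witness in $A$ at the $k$-th place. So we may assume that $x_1,\dots,x_{k-1}\in b^-$ and $x_k=(v,r)\in A$.

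For each of the first $k$ points $w$ above $s$ we have $b\rest w\in F_w$. Hence intersecting the sets in these $k$ entries with $b$ gives a condition $q'\ge q$. The pairs $x_1,\dots,x_{k-1}$ belong to $b\rest v$. The later entries have witnesses in $B^1$ and sets included in $B^1$. Therefore $q'\ge p_{v,r}$.]

By $(*)_3$, if $\val(s)$ is undefined then $X_\delta\setminus(A^0_s\cup A^1_s)\in F_u$. Let $B^3$ be the intersection of $B^2$ with the diagonal intersection of these sets. By $(*)_2$, if $\val(s\conc(v,b,c'))$ is defined and the last entry has a witness in $B^3$, then $\val(s)$ is defined.

Take any extension of $(\langle c\rangle,B^3)$ which decides $\psi$, and delete its entries one at a time, starting with the last. We reach a stem $\langle c'\rangle$ with $c'\supseteq c$ on which $\val$ is defined. By $(*)_1$, $(\langle c'\rangle,B^1)$ decides $\psi$.
\end{proof}

\begin{claim}\label{nonew}\
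\begin{enumerate}
\item[(1)] $\bbP(\gamma,u)$ adds no new subsets of $\beth_2(\gamma)^{\bfV}$.
\item[(2)] Let $\bfG\subseteq\bbP(\omega,u)$ be generic, let $w\in\Pt(\bfG)$, and let $\bfG_w\subseteq\bbP(\omega,w)$ be the induced generic. Every subset of $(2^{\kappa(w)})^{\bfV}$ in $\bfV[\bfG]$ belongs to $\bfV[\bfG_w]$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Above a given condition the forcing is a product $R_0\times\dots\times R_n$, where $R_i$ is $\bbP(\gamma_i,v_{i+1})$ above a pure condition and $v_{n+1}=u$. A name for a subset of $\beth_2(\gamma)$ can be read as an $R_n$-name for an $(R_0\times\dots\times R_{n-1})$-name. The latter is coded by a subset of a ground model set of size at most $\beth_2(\gamma_n)$. By Lemma \ref{prikry}, a condition of $R_n$ decides it. Repeat this with $R_{n-1},\dots,R_0$.

(2) By Claim \ref{basic}(4), such a set has a $\bbP(\omega,w)$-name in the extension of $\bfV$ by $\bbP(\kappa(w),u)$. The name can be coded by a subset of $(2^{\kappa(w)})^{\bfV}$, so by (1) it lies in $\bfV$.
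\end{proof}

In the next three statements, $u$ is a point at $\delta$ with $\ell=\ell(u)>0$, and $\bfG\subseteq\bbP(\omega,u)$ is generic. Cofinalities of lengths are computed in $\bfV$. Fix sets $A_\tau$ as in Definition \ref{point}(2)(d), and put
\[
Y_\tau=\{\kappa(v):v\in\Pt(\bfG)\cap A_\tau\}.
\]
By Claim \ref{generic}(2), each $Y_\tau$ is unbounded in $\delta$.

\begin{claim}\label{sing}
If $\cf(\ell)\le\delta$ then $\delta$ is not regular in $\bfV[\bfG]$.
\end{claim}

\begin{proof}
In $\bfV$ choose $\langle\tau_i:i<\delta\rangle$ in $\ell$ such that every $\sigma<\ell$ is at most some $\tau_i$. Let $b_i=\{(v,r)\in X_\delta:v\notin A_{\tau_i}\}$. If $\sigma\le\tau_i$ then $b_i\in F_{<\sigma}$. So by Definition \ref{point}(2)(c), the set
\[
b=\{(v,r):b_i\rest v\in F_v\text{ for some }i<\kappa(v)\}
\]
is in $F_u$.

If $\delta$ were regular in $\bfV[\bfG]$, there would be arbitrarily large $\xi<\delta$ such that $Y_{\tau_i}\cap\xi$ is unbounded in $\xi$ for all $i<\xi$. As $C$ is closed, such a $\xi$ is $\kappa(v)$ for a generic point $v$. If $\xi$ is large enough, Claim \ref{generic}(1) for $u$ and $b$ gives $i<\xi$ with $b_i\rest v\in F_v$. The same claim for $v$ then shows that $Y_{\tau_i}\cap\xi$ is bounded in $\xi$, a contradiction.
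\end{proof}

\begin{lemma}\label{dom}
If $\cf(\ell)=\delta^+$, then in $\bfV[\bfG]$ the cardinal $\delta$ is inaccessible and $\gd_\delta=\delta^+$.
\end{lemma}

\begin{proof}
Let $\dot f$ name a function $f:\delta\to\delta$. We shall prove:
\begin{enumerate}
\item[$\circledast$] for every large enough $\tau<\ell$, all large enough members of $Y_\tau$ are closed under $f$.
\end{enumerate}
This suffices. Every $f:\delta\to\delta$ then has unboundedly many closure points, so $\delta$ is regular. It is a strong limit by Claim \ref{nonew}(2), because each $\bbP(\omega,w)$ with $w\in\Pt(\bfG)$ has size less than $\delta$. Finally, as $\tau$ ranges over a cofinal subset of $\ell$ of size $\delta^+$, the functions $\alpha\mapsto\min(Y_\tau\setminus(\alpha+1))$ form a dominating family.

For a stem $s$ and $\alpha<\delta$, put $\val_\alpha(s)=\beta$ if some condition with stem $s$ forces $\dot f(\alpha)=\beta$. In that case choose such a condition $(s,B_{(s,\alpha)})$. Let $B^1$ be the diagonal intersection of the chosen sets.
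\begin{enumerate}
\item[$(*)_1$] For all $s,\alpha$ there is $\tau<\ell$ such that for every $b\in F_{<\tau}$, there is $s'\ge_bs$ with $\val_\alpha(s')$ defined.
\end{enumerate}
[Why? Otherwise choose a counterexample $b_\tau\in F_{<\tau}$ for each $\tau<\ell$. For finite $t\subseteq X_\delta$ let $H_t=\{\tau<\ell:t\subseteq b_\tau^-\}$. Call $t$ \emph{good} if $H_t$ is unbounded in $\ell$. The empty set is good.

Suppose that $t$ is good, and let $B_t=\{x:t\cup\{x\}\text{ is good}\}$. Since $|X_\delta|<\cf(\ell)$, the sets $H_{t\cup\{x\}}$ for $x\notin B_t$ have a common bound below $\ell$. For each $\tau\in H_t$ above this bound, $b^-_\tau\subseteq B_t$. Hence $B_t\in F_u$.

Let $B$ be the diagonal intersection of the sets $B_t$, and let $(s',B')\ge(s,B)$ decide $\dot f(\alpha)$. Let $x_1,\dots,x_m\in B$ be witnesses for the entries of $s'$ above $s$, in increasing order. As $\{x_1,\dots,x_{k-1}\}\in V_{\kappa(x_k)}$, induction on $k$ shows that $t=\{x_1,\dots,x_m\}$ is good. Pick $\tau\in H_t$ and intersect the sets in these entries with $b_\tau$. This gives a stem $s''\ge_{b_\tau}s$ with $\val_\alpha(s'')$ defined, contrary to the choice of $b_\tau$.]

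There are only $\delta$ pairs $s,\alpha$, so one $\tau^*<\ell$ works for all of them. Let $W$ be the set of points $v$ below $\delta$ with the following property: for all $s,\alpha\in V_{\kappa(v)}$ and all $b\in F_v$, there is $s'\ge_bs$ in $V_{\kappa(v)}$ such that $\val_\alpha(s')$ is defined and less than $\kappa(v)$.
\begin{enumerate}
\item[$(*)_2$] If $\tau^*\le\sigma<\ell$, then $v\in W$ for $U_\sigma$-most $(v,r)$.
\end{enumerate}
[Why? By closure under diagonal intersections we may fix $s$ and $\alpha$. Suppose that $U_\sigma$-most $(v,r)$ have a counterexample in $F_v$. By Observation \ref{meas}(2), it is $b\rest v$ for $U_\sigma$-most $(v,r)$, where $b\in F_{<\sigma}$ is fixed. Take $s'\ge_bs$ from $(*)_1$. As soon as $s'$ and $\val_\alpha(s')$ belong to $V_{\kappa(v)}$, the stem $s'$ shows that $b\rest v$ is not a counterexample.]

Now fix $\tau\ge\tau^*$. By $(*)_2$ and the choice of $A_\tau$, the set
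\[
B=\{(v,r)\in B^1:v\notin A_\tau\text{ or }v\in W\}
\]
is in $F_u$. By density, some $(s_0,B)$ belongs to $\bfG$. Let $v\in A_\tau$ be a generic point above $s_0$; then $v\in W$.

Suppose that $\alpha<\kappa(v)\le f(\alpha)$. This is forced by some $q\ge(s_0,B)$ in $\bfG$ which has an entry $(v,b,c)$. Let $s$ be the part of its stem preceding this entry, and take $s'\ge_bs$ as in the definition of $W$. Replacing $s$ by $s'$ in $q$ gives a condition $q'\ge q$ with $q'\ge(s',B^1)$. By Claim \ref{basic}(3), $q'$ is compatible with $(s',B_{(s',\alpha)})$, which forces $\dot f(\alpha)<\kappa(v)$. This contradiction proves $\circledast$.
\end{proof}

The next lemma is where $\non{\delta}$ is pulled away from $\gd_\delta$. Along the successor points of $C$, a function of the extension can match the initial segments of only $\delta$ many old subsets of $\delta$.

\begin{lemma}\label{non}
If $\cf(\ell)=\delta^+$, then in $\bfV[\bfG]$ we have $\non{\delta}=2^\delta=(2^\delta)^{\bfV}$.
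\end{lemma}

\begin{proof}
By Claim \ref{basic}(1), cardinals above $\delta$ and the value of $2^\delta$ are preserved. Let
\[
Z=\{\kappa(v):v\in\Pt(\bfG),\ \ell(v)=0\}.
\]
By Observation \ref{meas}(4) and Claim \ref{generic}(2), $Z$ is unbounded in $\delta$. We claim:
\begin{enumerate}
\item[$\circledast$] for every name $\dot g$ for a function on $Z$, there is in $\bfV$ a set $\mathcal A\subseteq\mathcal P(\delta)$ of size at most $\delta$ such that for each $A\in\mathcal P(\delta)^{\bfV}\setminus\mathcal A$, the set $\{\xi\in Z:\dot g(\xi)=A\cap\xi\}$ is forced to be bounded in $\delta$.
\end{enumerate}
This suffices. Given fewer than $2^\delta$ functions from $Z$ to $(V_\delta)^{\bfV}$, fix a sequence of names for them in $\bfV$. Choose $A$ outside all the corresponding sets $\mathcal A$. Then none of the given functions agrees with $\langle A\cap\xi:\xi\in Z\rangle$ at $\delta$ many places. Both $Z$ and $(V_\delta)^{\bfV}$ have size $\delta$, so Lemma \ref{dom} and Fact \ref{char}(b) give $\non{\delta}=2^\delta$.

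To prove $\circledast$, work in $\bfV$. Let $\xi<\delta$ carry points, and let $o_\xi$ be the point of length $0$ at $\xi$. For a stem $s\in V_\xi$ and a condition $q\in\bbP(\xi,u)$ with first term $c$, let $s*q\in\bbP(\omega,u)$ consist of $s$, then the entry $(o_\xi,\emptyset,c)$, then the rest of $q$. For such $s$ and $a\subseteq\xi$, let $\psi_{s,a}$ be the following statement in the forcing language of $\bbP(\xi,u)$:
\begin{center}
some $q$ in the generic filter satisfies $s*q\Vdash\dot g(\xi)=a$.
\end{center}
The forcing relation here is that of $\bbP(\omega,u)$ in $\bfV$.

There are $2^\xi$ such statements. Let $I_\xi$ be the set of $r\in\bbC(\xi,\delta)$ for which some pure condition $(\langle r\rangle,B_{(\xi,r)})$ decides all of them, and fix such a condition for each $r\in I_\xi$. By Lemma \ref{prikry}, $I_\xi$ is dense open. For $r\in I_\xi$ and a given $s$, this condition forces $\psi_{s,a}$ for at most one $a$, because $s*q$ and $s*q'$ are compatible whenever $q$ and $q'$ are. Denote this $a$, if it exists, by $a(s,\xi,r)$.

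For each stem $s$ there is at most one $A\subseteq\delta$ such that
\[
a(s,\kappa(v),r)=A\cap\kappa(v)\quad\text{for $U_0$-most }(v,r).
\]
Let $\mathcal A$ be the set of all $A$ obtained in this way. Then $|\mathcal A|\le\delta$.

Fix $A\notin\mathcal A$. Let $B$ be the set of pairs $(v,r)$ such that:
\begin{enumerate}
\item[(a)] $r\in I_{\kappa(v)}$,
\item[(b)] $(v,r)$ is in the diagonal intersection of the sets $B_{(\xi,r')}$,
\item[(c)] if $\ell(v)=0$, there is no stem $s\in V_{\kappa(v)}$ with $a(s,\kappa(v),r)=A\cap\kappa(v)$.
\end{enumerate}
Then $B\in F_u$. For (c), this uses a diagonal intersection for $U_0$, and Observation \ref{meas}(4) for the other ultrafilters.

Any generic $\bfG$ contains some $(s_0,B)$. Suppose that $\xi\in Z$, that $o_\xi$ is above $s_0$, and that $\dot g[\bfG](\xi)=A\cap\xi$. This is forced by a member of $\bfG$ extending $(s_0,B)$, and by density we may take it of the form $s*q$. Let $(o_\xi,r)\in B$ be a witness for its entry at $\xi$. In $\bbP(\xi,u)$ we have $q\ge(\langle r\rangle,B)$. By (a), (b) and Claim \ref{basic}(3), $q$ is compatible with $(\langle r\rangle,B_{(\xi,r)})$. The former condition forces $\psi_{s,A\cap\xi}$ and the latter decides it. Hence $a(s,\xi,r)=A\cap\xi$, contradicting (c).
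\end{proof}

\begin{conclusion}\label{summary}
Let $u$ be a point at $\lambda$ with $\cf(\ell(u))=\lambda^+$, and let $\bfG\subseteq\bbP(\omega,u)$ be generic. The inaccessibles $\delta\le\lambda$ of $\bfV[\bfG]$ are exactly the cardinals $\kappa(w)$ such that $w\in\Pt(\bfG)\cup\{u\}$ and $\cf(\ell(w))=\kappa(w)^+$ in $\bfV$. Each of them satisfies $\boxtimes_\delta$ and $2^\delta=(2^\delta)^{\bfV}$ in $\bfV[\bfG]$.
\end{conclusion}

\begin{proof}
Let $\delta=\kappa(w)$ with $\cf(\ell(w))=\delta^+$, and put $\bfG_u=\bfG$. By Lemmas \ref{dom} and \ref{non} and Definition \ref{point}(2)(a), in $\bfV[\bfG_w]$ the cardinal $\delta$ is inaccessible and
\[
\gd_\delta=\delta^+<\non{\delta}=2^\delta=(2^\delta)^{\bfV}.
\]
By Claim \ref{nonew}(2), the models $\bfV[\bfG_w]$ and $\bfV[\bfG]$ have the same subsets of $2^\delta$. So all this holds in $\bfV[\bfG]$, and Fact \ref{char}(c),(d) gives $\boxtimes_\delta$.

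Now suppose that some other $\xi<\lambda$ is inaccessible in $\bfV[\bfG]$, and hence in $\bfV$. By Claim \ref{sing}, either $\xi\notin C$, or $\xi=\kappa(v)$ for a generic point $v$ of length $0$. In both cases $(C\cup\{\omega\})\cap\xi$ has a largest member $\gamma$. In the first case this is Claim \ref{generic}(3). In the second, some member of $\bfG$ attaches the empty set to $v$.

Let $w$ be the first generic point with $\kappa(w)>\gamma$. Then $\rho(\gamma)^{\bfV}<\xi\le\kappa(w)$, and $\ell(w)=0$ by Claim \ref{generic}(2). Above a member of $\bfG$ which attaches the empty set to $w$, the collapse $\bbC(\gamma,\kappa(w))$ is a factor of the forcing. So in $\bfV[\bfG]$ there is no cardinal strictly between $\rho(\gamma)^{\bfV}$ and $\xi$, a contradiction.
\end{proof}

\begin{discussion}\

(1) The two theorems complement each other. In the model of Theorem \ref{main}(1) the cardinal $\lambda$ is not Mahlo, so Conclusion \ref{nonMahlo} gives $\gm(S)=2^\lambda$ for every club $S$ of singular strong limit cardinals. Conversely, by the same conclusion, any construction of $\gb_\lambda<\non{\lambda}$ at the first inaccessible has to produce a model in which $\diamondsuit_\lambda$ fails.

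(2) By Theorem \ref{zfc}, Problem \ref{open} is equivalent to the consistency of $\gn(S)<\gd_\lambda$ for such a club $S$. The models of this paper do not decide it, since in them $\gd_\lambda=\lambda^+$.
\end{discussion}

\end{document}
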